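\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfF}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
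\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Partial regularity in terms of the pressure]
{Partial regularity for the Navier--Stokes equations\\ in terms of the pressure alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B65, 76D05}

\begin{abstract}
We prove a local regularity criterion for suitable weak solutions of the
Navier--Stokes equations which involves only the pressure. It implies that, if the
pressure lies in $L^a_tL^b_x$ with $a>2$ and $\frac2a+\frac3b\geq2$, then the
singular set at any time has Hausdorff dimension at most $b(\frac2a+\frac3b-2)$.
This is the value predicted by scaling, and it is smaller than one whenever
$\frac1a+\frac1b<1$. The case $a=\infty$ answers a question of Barker and Wang.
At the critical endpoint we show that a bound for the pressure in
$L^\infty_tL^{3/2,\infty}_x$ yields a bound for the velocity in
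$L^\infty_tL^{3,\infty}_x$. This holds in the whole space and, under the no-slip
condition, in every bounded Lipschitz domain. It leaves only finitely many interior
singular points at a blow-up time, whereas previously only a dimension slightly
below one was known.
\end{abstract}

\maketitle

\section{Introduction}

We study a viscous incompressible fluid of unit density and viscosity which fills a
region $\Omega\subset\R^3$ for times in $\cI=(0,T)$. Its velocity
$\bfu:\cI\times\Omega\to\R^3$ and its pressure $\pi:\cI\times\Omega\to\R$ solve the
Navier--Stokes equations
\begin{align}\label{NS}
\partial_t\bfu+(\bfu\cdot\nabla)\bfu=\Delta\bfu-\nabla\pi,\qquad\Div\bfu=0 .
\end{align}
Whenever a boundary enters, we impose the no-slip condition $\bfu=0$ on it.

Weak solutions of \eqref{NS} were constructed by Leray \cite{Le}. By the theorem of
Caffarelli, Kohn and Nirenberg \cite{CKN}, the singular set of a suitable weak
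solution has vanishing one-dimensional Hausdorff measure. More is known under
additional bounds for the velocity. There are no singular points if
$\bfu\in L^\infty_tL^3_x$, see \cite{ESS}, and there are finitely many at each time
if $\bfu\in L^\infty_tL^{3,\infty}_x$, see \cite{CWY}.

Conditions on the pressure are less well understood. Their study goes back to Kaniel
\cite{Ka}. Seregin and \v Sver\'ak \cite{SS} proved that solutions in $\R^3$ are
smooth if the pressure is bounded from below. Let us now suppose that
\begin{align}\label{ab}
\pi\in L^a_tL^b_x,\qquad\gamma:=\frac2a+\frac3b-2\geq0 .
\end{align}
In the scale-invariant case $\gamma=0$, Berselli and Galdi \cite{BG} obtained
regularity in $\R^3$, under a smallness condition if $a=\infty$. We refer to
\cite{KL} for domains with a boundary. Barker and Wang \cite{BW} asked which
conditions with $\gamma>0$ lower the dimension of the singular set at the first
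blow-up time. Their Theorem~1 bounds this dimension by
\begin{align}\label{BWbound}
\gamma b\quad\text{if }1<a\leq2,\qquad\qquad
\max\Big\{\gamma a,\frac{3\gamma}{1+\gamma}\Big\}\quad\text{if }2<a<\infty .
\end{align}
For fixed $\gamma>0$ this gives no information when $a$ is large. In
\cite[Section 1.4]{BW} they leave open whether $\pi\in L^\infty_tL^b_x$ with
$b<\frac32$ gives any reduction at all, even for $b$ close to $\frac32$. If the
critical norm of $\pi$ in $L^\infty_tL^{3/2,\infty}_x$ is at most $N$, the bound
recorded there is $1-c/\sqrt N$. It rests on a higher integrability result of
Barker \cite{Ba}.

Our aim is to close these gaps. We show that a point is regular as soon as a
scale-invariant mean of $|\pi|$ around it decays like some power of the radius, see
Theorem \ref{thm:crit}. Nothing is assumed about the size of the velocity. As a
consequence, the dimension is at most $\gamma b$ for all $a\in(2,\infty]$, see
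Theorem \ref{thm:dim}. For $\gamma>0$ this is strictly smaller than the second
number in \eqref{BWbound}. For $a=\infty$ it reads $3-2b$, so the question from
\cite{BW} has a positive answer for every $b>1$. At the critical endpoint we prove
in Theorem \ref{thm:weak} the implication
\begin{align}\label{impl}
\pi\in L^\infty_tL^{3/2,\infty}_x\quad\Longrightarrow\quad
\bfu\in L^\infty_tL^{3,\infty}_x ,
\end{align}
and the singular set turns out to be finite. The implication \eqref{impl} holds up
to a no-slip boundary which is merely Lipschitz.

Our approach starts from the fact that $|\bfu|$ is a subsolution of a
drift-diffusion equation with source $|\nabla\pi|$. Truncations of $|\bfu|$ have
been used in this spirit in \cite{BdV,Va}. In Lemma \ref{lem:small} we show that a
solution with scaled energy norm $M$ is regular if its scaled pressure lies below a
fixed negative power of $M$. It remains to prove that the scaled energy grows more
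slowly than every power of the inverse radius. Here we alternate two steps. At a
well-chosen time we pass to a smaller ball by means of the pressure equation, which
gives an almost monotone quantity as in \cite{SS}. We then move forward in time with
the local energy inequality, on an interval so short that the cubic terms are
harmless. Such short-time estimates are familiar from \cite{LR}.

The pressure equation alone does not give this monotonicity at a no-slip wall. For
\eqref{impl} we use instead a truncation which is spread over a long logarithmic
range of levels. It produces a small factor in front of the pressure term, as the
small exponent does in \cite{Ba}, but it retains the critical scaling. The estimate
is closed by bounds for the Stokes pressure which are of type $L^1$ in time, see
Lemma \ref{lem:kernel}.

\section{Preliminaries and results}

\subsection{Conventions}
The notation $f\lesssim g$ means $f\leq Cg$, where $C$ is independent of the
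quantities under consideration. We write $\cB_r(x_0)$ for open balls and
\[
\cQ_r(t_0,x_0)=(t_0-r^2,t_0)\times\cB_r(x_0)
\]
for parabolic cylinders, and we omit the centre if it is the origin. Vector and
matrix fields are set in bold.

\subsection{Function spaces}
We denote the norm of $L^q$ by $\|\cdot\|_q$. The weak space $L^{q,\infty}$ carries
the quasi-norm $\|f\|_{q,\infty}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/q}$.
For $q_0<q<q_1$ we have
\begin{align}\label{weakint}
\|f\|_q\lesssim\|f\|_{q_0,\infty}^{1-\vartheta}\|f\|_{q_1,\infty}^{\vartheta},
\qquad\frac1q=\frac{1-\vartheta}{q_0}+\frac{\vartheta}{q_1}.
\end{align}
Functions in $W^{1,2}_0(\Omega)$ are extended by zero. For $\bfF\in W^{1,2}(\R^3)$
and $\beta\in(0,1)$ we put
\[
K(h,\bfF)=\inf_{\bfF=\bfF_0+\bfF_1}\big(\|\bfF_0\|_2+h\|\nabla\bfF_1\|_2\big),
\qquad[\bfF]_\beta=\int_0^\infty h^{-1-\beta}K(h,\bfF)\dd h .
\]
Then $[\,\cdot\,]_\beta$ is an equivalent norm on the Besov space
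$\dot B^\beta_{2,1}(\R^3)$, and
\begin{align}\label{besov}
K(h,\bfF)\lesssim h^\beta[\bfF]_\beta,\qquad
[\bfF]_\beta\lesssim\|\bfF\|_2^{1-\beta}\|\nabla\bfF\|_2^\beta,\qquad
[\bfw\otimes\bfw]_{1/2}\lesssim\|\nabla\bfw\|_2^2 .
\end{align}
The first two estimates follow from the definition. The third is the product law
\cite[Corollary 2.55]{BCD}.

Let $\Omega$ be a bounded Lipschitz domain or $\R^3$. We write $H$ and $V$ for the
closures of the solenoidal test fields in $L^2(\Omega)$ and $W^{1,2}(\Omega)$. Let
$\mathcal P$ be the orthogonal projection onto $H$ and $A$ the Stokes operator. It is
self-adjoint and non-negative in $H$, and $\|A^{1/2}\bfv\|_2=\|\nabla\bfv\|_2$. We
define two pressure operators by
\[
A\bfv=-\Delta\bfv+\nabla\Pi\bfv,\qquad
\nabla\cN\bfF=(\mathrm{id}-\mathcal P)\Div\bfF
\]
for $\bfv\in D(A)$ and $\bfF\in W^{1,2}_0(\Omega)$. In a bounded domain both are
normalised to have mean zero. In $\R^3$ we have $\Pi=0$ and
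$\cN=\Delta^{-1}\Div\Div$.

\subsection{Concepts of solution}
\begin{definition}[Suitable weak solution]
Let $\mathcal O\subset\R^3$ be open and bounded. A pair
$\bfu\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$, $\pi\in L^{3/2}_tL^{3/2}_x$ is a
suitable weak solution in $\cI\times\mathcal O$ if \eqref{NS} and
\[
\partial_t|\bfu|^2-\Delta|\bfu|^2+2|\nabla\bfu|^2
+\Div\big((|\bfu|^2+2\pi)\bfu\big)\leq0
\]
hold in the sense of distributions.
\end{definition}
In particular, for $0\leq\zeta\in C_c^\infty(\mathcal O)$, almost every $s$ and
almost every $t>s$ we have
\begin{align}\label{LEI}
\int\zeta|\bfu(t)|^2+2\int_s^t\!\!\int\zeta|\nabla\bfu|^2
\leq\int\zeta|\bfu(s)|^2
+\int_s^t\!\!\int\Big(|\bfu|^2\Delta\zeta+(|\bfu|^2+2\pi)\,\bfu\cdot\nabla\zeta\Big).
\end{align}
A point $(t_0,x_0)$ with $t_0\in(0,T]$ is \emph{regular} if, for some $r>0$, the
velocity is essentially bounded on the part of $\cQ_r(t_0,x_0)$ where it is defined.
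Otherwise it is \emph{singular}. We denote by $\Sigma(t_0)$ the set of interior
points $x_0$ for which $(t_0,x_0)$ is singular.

We use the criterion of \cite{CKN} in the form proved by He, Wang and Zhou
\cite{HWZ}. There is $\varepsilon_0>0$ such that, for every suitable weak solution
in $\cQ_r$,
\begin{align}\label{eps}
r^{-2}\int_{\cQ_r}|\bfu|^3+r^{-3}\int_{\cQ_r}|\pi|\leq\varepsilon_0
\quad\Longrightarrow\quad\bfu\in L^\infty(\cQ_{r/2}).
\end{align}

\begin{definition}[Strong solution]
Let $\Omega$ be a bounded Lipschitz domain or $\R^3$. A strong solution on $[0,T)$ is
a function
\[
\bfu\in C([0,T);V)\cap L^2_{\rm loc}([0,T);D(A))\cap W^{1,2}_{\rm loc}([0,T);H)
\]
with $\partial_t\bfu+A\bfu+\mathcal P\Div(\bfu\otimes\bfu)=0$. Its pressure is
$\pi=\Pi\bfu-\cN(\bfu\otimes\bfu)$.
\end{definition}

\subsection{The main results}
We measure the pressure by the scale-invariant quantity
\[
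\sP_r(t_0,x_0)=\sup_{0<\tau\leq r^2}\frac1{r^2\sqrt\tau}
\int_{t_0-\tau}^{t_0}\int_{\cB_r(x_0)}|\pi|\dx\dt .
\]
It does not exceed $r^{-2}\|\pi\|_{L^2_tL^1_x(\cQ_r(t_0,x_0))}$.

\begin{theorem}\label{thm:crit}
Let $(\bfu,\pi)$ be a suitable weak solution in $\cQ_R(t_0,x_0)$. Suppose that
\[
\limsup_{r\to0}\,r^{-\delta}\sP_r(t_0,x_0)<\infty
\]
for some $\delta>0$. Then $(t_0,x_0)$ is a regular point.
\end{theorem}

A covering argument turns this into an estimate for the singular set.

\begin{theorem}\label{thm:dim}
Let $(\bfu,\pi)$ be a suitable weak solution in $\cI\times\mathcal O$. Suppose that
$\pi\in L^a(\cI;L^b(\mathcal O))$, where $a\in(2,\infty]$, $b\in(1,\infty)$ and
$\frac2a+\frac3b\geq2$. Then
\[
\dim_{\mathcal H}\Sigma(t_0)\leq b\Big(\frac2a+\frac3b-2\Big)
\qquad\text{for all }t_0\in(0,T].
\]
In particular, $\dim_{\mathcal H}\Sigma(t_0)\leq3-2b$ if
$\pi\in L^\infty_tL^b_x$ with $1<b\leq\frac32$.
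\end{theorem}

\begin{remark}
The bound is smaller than one precisely if $\frac1a+\frac1b<1$. A Leray--Hopf
solution in $\R^3$ is suitable up to its first blow-up time. At that time the same
bound holds for $1<a\leq2$ by \cite{BW}. It is therefore valid in the whole range
$\frac1a+\frac1b<1$.
\end{remark}

At the endpoint $(a,b)=(\infty,\frac32)$ the weak norm of the pressure controls the
velocity up to the boundary.

\begin{theorem}\label{thm:weak}
Let $\Omega$ be a bounded Lipschitz domain or $\R^3$, and let $\bfu$ be a strong
solution on $[0,T)$, $T<\infty$. Set $U=\|A^{1/4}\bfu(0)\|_2$ and suppose that
\[
N:=\esssup_{t\in\cI}\|\pi(t)\|_{3/2,\infty}<\infty .
\]
\begin{enumerate}
\item[(a)] There is $C=C(\Omega)$ such that
\[
\sup_{t\in\cI}\|\bfu(t)\|_{3,\infty}\leq e^{C(1+\sqrt N)}(1+U).
\]
\item[(b)] The set $\Sigma(T)$ is finite, and its cardinality is bounded in terms of
$\Omega$, $N$ and $U$. If $\partial\Omega\in C^2$, the same holds for the set of all
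$x_0\in\overline\Omega$ for which $(T,x_0)$ is singular.
\end{enumerate}
\end{theorem}

\section{The Stokes pressure in Lipschitz domains}\label{sec:stokes}

This section contains the linear estimates for Theorem \ref{thm:weak}. They are not
needed for Theorems \ref{thm:crit} and \ref{thm:dim}. Throughout, $\Omega$ is a
bounded Lipschitz domain or $\R^3$, and constants depend on $\Omega$. We set
$\alpha_q=\frac3q-\frac12$.

\begin{lemma}\label{lem:steady}
There is $\ell\in(3,6)$ such that, for $q\in\{3,\ell\}$, $\bfv\in D(A)$ and
$\bfF\in W^{1,2}_0(\Omega)$,
\begin{align}
\|\nabla\bfv\|_q+\|\Pi\bfv\|_q
&\lesssim\|\nabla\bfv\|_2^{\alpha_q}\|A\bfv\|_2^{1-\alpha_q},\label{Pi}\\
\|\cN\bfF\|_q&\lesssim\|\bfF\|_2^{\alpha_q}\|\nabla\bfF\|_2^{1-\alpha_q}.\label{N}
\end{align}
If $\bfw$ and $\bfw\otimes\bfw$ belong to $W^{1,2}_0(\Omega)$, then also
\begin{align}\label{Nw}
\|\cN(\bfw\otimes\bfw)\|_3\lesssim\|\nabla\bfw\|_2^2 .
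\end{align}
\end{lemma}

\begin{proof}
In $\R^3$ this follows from the Calder\'on--Zygmund and Sobolev inequalities. Let
$\Omega$ be bounded. By \cite{BS}, see also \cite{MW}, there is $\ell\in(3,6)$ such
that
\[
\|\nabla\bfv\|_q+\|\Pi\bfv\|_q\lesssim\|A\bfv\|_{W^{-1,q}(\Omega)},
\qquad 2\leq q\leq\ell .
\]
We have $\|A\bfv\|_{W^{-1,6}}\lesssim\|A\bfv\|_2$, and the spaces $W^{-1,q}(\Omega)$
form an interpolation scale \cite{Ry}. Hence \eqref{Pi} follows from
\begin{align}\label{W-13}
\|A\bfv\|_{W^{-1,3}(\Omega)}\lesssim\|\nabla\bfv\|_2^{1/2}\|A\bfv\|_2^{1/2}.
\end{align}
We prove this with Rellich identities, as in \cite{FKV,BS}.

By density we may assume that $\bfg=A\bfv$ is a solenoidal test field. Let
$\Omega_j\uparrow\Omega$ be smooth domains with uniform Lipschitz character
\cite{Ve} which contain the support of $\bfg$. There is a smooth field $\mathbf X$
with $\mathbf X\cdot\bfn\geq c>0$ on every $\partial\Omega_j$. Let $(\bfv_j,\pi_j)$
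solve the steady Stokes system in $\Omega_j$ with force $\bfg$ and zero boundary
values, where $\pi_j$ has mean zero. Then $\|\nabla\bfv_j\|_2\leq\|\nabla\bfv\|_2$
and $\|\nabla\bfv_j\|_2+\|\pi_j\|_2\lesssim\|\bfg\|_2$. We test the system with
$(\mathbf X\cdot\nabla)\bfv_j$. This field is tangential on $\partial\Omega_j$, so
the pressure produces no boundary term. We obtain
\begin{align}\label{rellich}
\int_{\partial\Omega_j}|\nabla\bfv_j|^2
\lesssim\int_{\Omega_j}\big(|\nabla\bfv_j|+|\pi_j|+|\bfg|\big)|\nabla\bfv_j|
\lesssim\|\bfg\|_2\|\nabla\bfv\|_2 .
\end{align}

Let $\boldsymbol\varphi\in C_c^\infty(\Omega)$ with
$\|\nabla\boldsymbol\varphi\|_{3/2}=1$. Let $\bfz$ be its Helmholtz projection in
$\R^3$ and $\bfz_h$ the mollification of $\bfz$ at scale $h$. By the Sobolev, Young
and trace inequalities,
\[
\|\bfz-\bfz_h\|_2\lesssim h^{1/2},\qquad\|\nabla\bfz_h\|_2\lesssim h^{-1/2},\qquad
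\|\bfz_h\|_{L^2(\partial\Omega_j)}\lesssim1 .
\]
Let $\psi$ be harmonic in $\Omega_j$ with $\partial_{\bfn}\psi=\bfz_h\cdot\bfn$. The
Rellich identity for harmonic functions gives
$\|\nabla\psi\|_{L^2(\partial\Omega_j)}\lesssim1$. The field
$\bfy=\bfz_h-\nabla\psi$ is solenoidal and tangential, and therefore
\[
\int\bfg\cdot\bfz_h=\int_{\Omega_j}\curl\curl\bfv_j\cdot\bfy
=\int_{\Omega_j}\curl\bfv_j\cdot\curl\bfz_h
+\int_{\partial\Omega_j}(\bfn\times\curl\bfv_j)\cdot\bfy .
\]
Since $\int\bfg\cdot\boldsymbol\varphi=\int\bfg\cdot\bfz$, we infer from
\eqref{rellich} that
\[
\Big|\int\bfg\cdot\boldsymbol\varphi\Big|\lesssim h^{1/2}\|\bfg\|_2
+h^{-1/2}\|\nabla\bfv\|_2+\|\bfg\|_2^{1/2}\|\nabla\bfv\|_2^{1/2}.
\]
The choice $h=\|\nabla\bfv\|_2/\|\bfg\|_2$ proves \eqref{W-13}.

We turn to $\cN$. Let $\bfF$ and $f$ be test functions in $\Omega$ with $\int f=0$.
Let $\psi$ solve $\Delta\psi=f$ with zero Neumann data. Then
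$\int f\,\cN\bfF=\int\bfF:\nabla^2\psi$. We write $\psi=\psi_1+\psi_2$, where
$\psi_1$ is the Newtonian potential of $f$. It satisfies
\[
\|\nabla^2\psi_1\|_{3/2}+\|\nabla\psi_1\|_{L^2(\partial\Omega)}\lesssim\|f\|_{3/2}.
\]
Thus $\psi_2$ is harmonic with Neumann data in $L^2(\partial\Omega)$. Put
$\mathfrak d=\operatorname{dist}(\cdot,\partial\Omega)$. The non-tangential estimate
for $\nabla\psi_2$ from \cite{JK} and the area integral estimate from \cite{Da} give
$\|\mathfrak d^{1/2}\nabla^2\psi_2\|_2\lesssim\|f\|_{3/2}$. By duality and density,
\[
\|\cN\bfF\|_3\lesssim\|\bfF\|_3+\|\mathfrak d^{-1/2}\bfF\|_2,
\qquad\bfF\in W^{1,2}_0(\Omega).
\]
The inequalities of Sobolev and Hardy now yield \eqref{N} for $q=3$. They also yield
\eqref{Nw}, because
$\int\mathfrak d^{-1}|\bfw|^4\leq\|\bfw\|_6^3\|\mathfrak d^{-1}\bfw\|_2$. Finally,
$\|\cN\bfF\|_6\lesssim\|\nabla\cN\bfF\|_2\lesssim\|\nabla\bfF\|_2$, and H\"older's
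inequality gives \eqref{N} for $q=\ell$.
\end{proof}

The pressure created by a stress $\bfF$ after a time $t$ is described by
\[
S(t)\bfF=\Pi e^{-tA}\mathcal P\Div\bfF .
\]
We estimate it in the manner of Da Prato and Grisvard \cite{DG}.

\begin{lemma}\label{lem:kernel}
For $q\in\{3,\ell\}$, $\beta\in(0,1)$ and $\bfF\in W^{1,2}(\R^3)$ we have
\[
\int_0^\infty\|S(t)\bfF\|_q\dt\lesssim[\bfF]_{1-\alpha_q},\qquad
\|S(t)\bfF\|_q\lesssim t^{(\alpha_q+\beta-3)/2}[\bfF]_\beta .
\]
\end{lemma}

\begin{proof}
Let $\bfF=\bfF_0+\bfF_1$. We have
$\|A^{-1/2}\mathcal P\Div\bfF_0\|_2\leq\|\bfF_0\|_2$ and
$\|\mathcal P\Div\bfF_1\|_2\lesssim\|\nabla\bfF_1\|_2$. By the spectral theorem,
$\bfv=e^{-tA}\mathcal P\Div\bfF$ satisfies
\[
\|\nabla\bfv\|_2\lesssim t^{-1}K(\sqrt t,\bfF),\qquad
\|A\bfv\|_2\lesssim t^{-3/2}K(\sqrt t,\bfF).
\]
Hence \eqref{Pi} gives $\|S(t)\bfF\|_q\lesssim t^{(\alpha_q-3)/2}K(\sqrt t,\bfF)$.
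The first claim follows by the substitution $h=\sqrt t$, and the second from
\eqref{besov}.
\end{proof}

\section{The system with small pressure}\label{sec:small}

The velocity in the next lemma may be large. What matters is that the smallness
required of the pressure is polynomial in its size. The value of the exponent plays
no role.

\begin{lemma}\label{lem:small}
There is $M_0\geq2$ with the following property. Let $(\bfu,\pi)$ be a suitable weak
solution in $\cQ_1$ such that, for some $M\geq M_0$,
\[
\|\bfu\|_{L^{10/3}(\cQ_1)}+\|\nabla\bfu\|_{L^2(\cQ_1)}\leq M,\qquad
\|\pi\|_{L^1(\cQ_1)}\leq M^{-402}.
\]
Then $(0,0)$ is a regular point.
\end{lemma}

\begin{proof}
All constants in this proof are absolute.

\emph{Step 1: The pressure gradient.}
We have $\Delta\pi=-\partial_iu_j\partial_ju_i$, so that
$\|\Delta\pi\|_{L^1(\cQ_1)}\leq M^2$. Let $\Gamma_h$ be the fundamental solution of
$\Delta$, smoothly cut off to $\cB_h$, where $h\leq\frac14$. In $\cB_{3/4}$ we have
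$\pi=\Gamma_h*\Delta\pi+k_h*\pi$ with the smooth kernel
$k_h=\delta_0-\Delta\Gamma_h$. Moreover, $\|\nabla\Gamma_h\|_1\lesssim h$ and
$\|\nabla k_h\|_1\lesssim h^{-1}$. The choice $h=M^{-202}$ gives
\begin{align}\label{gradp}
\|\nabla\pi\|_{L^1(\cQ_{3/4})}\lesssim M^{-200}.
\end{align}

\emph{Step 2: Truncation.}
For $\lambda\geq1$ and $\kappa>0$ we put
\[
\Phi(s)=\int_0^s\min\{(\sigma-\lambda)_+,\kappa\}\dd\sigma,\qquad g=\Phi'(|\bfu|).
\]
Then $\frac12g^2\leq\Phi(|\bfu|)\leq\kappa(|\bfu|-\lambda)_+$. We claim that
\begin{align}\label{renorm}
(\partial_t-\Delta)\Phi(|\bfu|)+\Div\big(\Phi(|\bfu|)\bfu\big)+|\nabla g|^2
\leq\kappa|\nabla\pi|
\end{align}
in the sense of distributions in $\cQ_{3/4}$. Indeed,
$(\partial_t-\Delta)\bfu=\mathbf f$ with
$\mathbf f=-(\bfu\cdot\nabla)\bfu-\nabla\pi\in L^1(\cQ_{3/4})$. Since $\Phi'\geq0$
and $\Phi''\in\{0,1\}$, the space-time mollifications satisfy
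\[
(\partial_t-\Delta)\Phi(|\bfu_\epsilon|)+|\nabla\Phi'(|\bfu_\epsilon|)|^2
\leq\Phi'(|\bfu_\epsilon|)\frac{\bfu_\epsilon}{|\bfu_\epsilon|}\cdot\mathbf f_\epsilon .
\]
The factor in front of $\mathbf f_\epsilon$ is bounded by $\kappa$ and converges
almost everywhere. We pass to the limit, using lower semicontinuity on the left. The
convective part of $\mathbf f$ contributes $-\Div(\Phi(|\bfu|)\bfu)$, and
\eqref{renorm} follows.

\emph{Step 3: Iteration.}
For $0\leq j\leq201$ let $\rho_j=\frac12+2^{-j-2}$ and $\lambda_j=(j+1)M^{30}$. For
$j\leq200$ we set
\[
X_j=\int_{\cQ_{\rho_j}}|\bfu|\,(|\bfu|-\lambda_j)_+,\qquad
W_j=\big\|(|\bfu|-\lambda_j)_+\big\|_{L^{5/3,\infty}(\cQ_{\rho_{j+1}})}.
\]
We estimate $W_j$ as in the theory of equations with $L^1$ data \cite{BoGa}. Let
$\zeta$ be a cut-off function which equals one in $\cQ_{\rho_{j+1}}$ and vanishes
near the parabolic boundary of $\cQ_{\rho_j}$. We test \eqref{renorm} for
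$\lambda=\lambda_j$ with $\zeta^2$. As $|\bfu|\geq1$ wherever $\Phi(|\bfu|)\neq0$, we
obtain from \eqref{gradp}
\[
\esssup_t\int(\zeta g)^2\dx+\iint|\nabla(\zeta g)|^2\dx\dt
\lesssim\kappa\,(X_j+M^{-200}).
\]
The left-hand side controls the square of the $L^{10/3}$-norm of $\zeta g$ in
space-time. Hence
\[
\kappa^2\big|\{|\bfu|>\lambda_j+\kappa\}\cap\cQ_{\rho_{j+1}}\big|^{3/5}
\lesssim\kappa\,(X_j+M^{-200}).
\]
Since $\kappa>0$ is arbitrary, this means $W_j\lesssim X_j+M^{-200}$.

Every $f\geq0$ satisfies
$\|(f-\mu)_+\|_{10/7}\lesssim\mu^{-1/6}\|f\|_{5/3,\infty}^{7/6}$. We use this with
$\mu=M^{30}$ and find, by H\"older's inequality,
\[
X_{j+1}\leq M\big\|(|\bfu|-\lambda_{j+1})_+\big\|_{L^{10/7}(\cQ_{\rho_{j+1}})}
\lesssim M^{-4}W_j^{7/6}.
\]
We start from $X_0\lesssim M^2$. Then $W_0\lesssim M^2$ and $W_1\lesssim M^{-1}$, and
by induction $W_j\lesssim M^{-j}$ for $1\leq j\leq200$.

\emph{Step 4: Conclusion.}
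By \eqref{weakint},
\[
\int_{\cQ_{1/2}}(|\bfu|-\lambda_{200})_+^3\lesssim W_{200}^{1/3}M^{8/3}\lesssim M^{-64}.
\]
For $\rho=M^{-31}$ we deduce
\[
\rho^{-2}\int_{\cQ_\rho}|\bfu|^3+\rho^{-3}\int_{\cQ_\rho}|\pi|
\lesssim\rho^3M^{90}+\rho^{-2}M^{-64}+\rho^{-3}M^{-402}\lesssim M^{-2}.
\]
Thus \eqref{eps} applies if $M_0$ is large enough.
\end{proof}

\section{Monotonicity \& proof of Theorems \ref{thm:crit} and \ref{thm:dim}}
\label{sec:mono}

We fix a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on
$[0,\frac12]$ and with support in $[0,1)$. For a suitable weak solution in $\cQ_R$
and $r\leq R$ we define
\[
\Theta(r,t)=\frac1r\int\chi\Big(\frac{|x|}r\Big)|\bfu(t,x)|^2\dx,
\qquad\sP_r=\sP_r(0,0).
\]
The first lemma is a local form of the identity used in \cite{SS}. It is essential
that the factor in front of $\Theta(r,t)$ equals one.

\begin{lemma}\label{lem:mono}
For almost every $t$ and all $r\leq R$ we have
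\[
\Theta(r/4,t)\leq\Theta(r,t)+\frac Cr\int_{\cB_r}|\pi(t)|\dx .
\]
\end{lemma}

\begin{proof}
For almost every $t$ we have $\Div\Div(\bfu\otimes\bfu+\pi\mathbb I)=0$ in $\cB_R$.
The field $x\chi(|x|/r)$ is the gradient of a test function. With $s=|x|/r$ and
$u_{\rm rad}=\bfu\cdot x/|x|$ we therefore get
\[
\int\Big((|\bfu|^2+3\pi)\chi(s)+(u_{\rm rad}^2+\pi)\,s\chi'(s)\Big)\dx=0 .
\]
It follows that
\begin{align*}
r^2\partial_r\Theta&=-\int|\bfu|^2\big(\chi(s)+s\chi'(s)\big)\dx\\
&=\int\pi\big(3\chi(s)+s\chi'(s)\big)\dx-\int(|\bfu|^2-u_{\rm rad}^2)\,s\chi'(s)\dx
\geq-C\int_{\cB_r}|\pi|\dx .
\end{align*}
We integrate this from $r/4$ to $r$.
\end{proof}

We now combine Lemma \ref{lem:mono} with the local energy inequality.

\begin{lemma}\label{lem:step}
There is an absolute constant $C_*$ with the following property. Let $r\leq R$,
$\theta\in(0,\frac12]$, $E\geq1$ and $\tau=\theta^4r^2/E^2$. Suppose that
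$\sP_r<\infty$ and
\begin{align}\label{hyp}
\esssup_{-\tau<t<0}\Theta(r,t)\leq E,\qquad
\frac1r\int_{-\tau}^0\int\chi\Big(\frac{|x|}r\Big)|\nabla\bfu|^2\dx\dt\leq E .
\end{align}
Then \eqref{hyp} also holds with $r$, $E$ and $\tau$ replaced by
\[
r'=r/4,\qquad E'=E\big(1+C_*\theta+C_*\theta^{-2}\sP_r\big),\qquad
\tau'=\theta^4(r')^2/(E')^2 .
\]
\end{lemma}

\begin{proof}
By the definition of $\sP_r$, the times $s\in(-\tau,-\tau/2)$ with
\[
\frac1r\int_{\cB_r}|\pi(s)|\dx\leq\frac{2r\sP_r}{\sqrt\tau}=2\theta^{-2}\sP_rE
\]
form a set of positive measure. We choose such an $s$ which is not exceptional for
\eqref{LEI}, \eqref{hyp} and Lemma \ref{lem:mono}. Then
\begin{align}\label{goodtime}
\Theta(r',s)\leq E\big(1+C\theta^{-2}\sP_r\big).
\end{align}
We apply \eqref{LEI} with $\zeta=\chi(|x|/r')$ and divide by $r'$. The last integral
in \eqref{LEI} then contributes at most a constant times
\[
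J=\int_{-\tau}^0\int_{\cB_{r/4}}
\Big(\frac{|\bfu|^2}{r^3}+\frac{|\bfu|^3+|\pi||\bfu|}{r^2}\Big)\dx\dt .
\]
Let $\sigma=\tau/r^2=\theta^4E^{-2}$, and note that \eqref{hyp} controls $\bfu$ on
$\cB_{r/2}$. The quadratic term in $J$ is at most $\sigma E\leq\theta E$. By
Sobolev's and H\"older's inequalities,
\[
\frac1{r^2}\int_{-\tau}^0\int_{\cB_{r/2}}|\bfu|^3\dx\dt
\lesssim E^{3/2}(\sigma^{1/4}+\sigma)\lesssim\theta E .
\]
For the last term we write $\pi=\pi_1+\pi_2$ with
$\pi_1=-\Delta^{-1}\Div\Div(\mathbf 1_{\cB_{r/2}}\bfu\otimes\bfu)$. Then
$\|\pi_1\|_{3/2}\lesssim\|\bfu\|^2_{L^3(\cB_{r/2})}$, and $\pi_2$ is harmonic in
$\cB_{r/2}$. Consequently,
\[
\sup_{\cB_{r/4}}|\pi_2|\lesssim r^{-3}\|\pi\|_{L^1(\cB_r)}
+r^{-2}\|\bfu\|^2_{L^3(\cB_{r/2})}.
\]
Since $\int_{\cB_{r/4}}|\bfu|\lesssim r^2\min\{E^{1/2},\|\bfu\|_{L^3(\cB_{r/2})}\}$,
we obtain
\[
\frac1{r^2}\int_{-\tau}^0\int_{\cB_{r/4}}|\pi||\bfu|
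\lesssim\frac1{r^2}\int_{-\tau}^0\int_{\cB_{r/2}}|\bfu|^3
+\frac{E^{1/2}}{r^3}\int_{-\tau}^0\int_{\cB_r}|\pi|
\lesssim\theta E+(\sigma E)^{1/2}\sP_r .
\]
Altogether, $J\lesssim(\theta+\sP_r)E$. Together with \eqref{goodtime} this gives the
two bounds in \eqref{hyp} for $r'$ and $E'$ on the interval $(s,0)$. This interval
contains $(-\tau',0)$, since $\tau'\leq\tau/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We may assume that $(t_0,x_0)=(0,0)$ and, after decreasing $R$, that
$\sP_r\lesssim r^\delta$ for all $r\leq R$. Let $r_j=4^{-j}R$, and fix
$\theta\in(0,\frac12]$ with
\begin{align}\label{theta}
(1+C_*\theta)^{404}<4^\delta .
\end{align}
Since $\bfu$ lies in the energy class, \eqref{hyp} holds for $r_0$ and some
$E_0\geq1$. By Lemma \ref{lem:step} it holds for every $r_j$, with
\[
E_j=E_0\prod_{i<j}\big(1+C_*\theta+C_*\theta^{-2}\sP_{r_i}\big)
\leq E_0(1+C_*\theta)^j\exp\Big(C_*\theta^{-2}\sum_{i\geq0}\sP_{r_i}\Big).
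\]
The series converges. Hence the numbers $L_j=E_j/\theta^2\geq4$ satisfy
$L_j\lesssim(1+C_*\theta)^j$, and \eqref{theta} implies
\begin{align}\label{decay}
L_j^{404}\sP_{r_j}\to0\qquad\text{as }j\to\infty .
\end{align}
Put $\rho_j=r_j/L_j$, so that the time interval in \eqref{hyp} is $(-\rho_j^2,0)$.
The functions
\[
\bfv_j(t,x)=\rho_j\bfu(\rho_j^2t,\rho_jx),\qquad
\pi_j(t,x)=\rho_j^2\pi(\rho_j^2t,\rho_jx)
\]
form a suitable weak solution in $\cQ_1$. By \eqref{hyp} and the definition of
$\sP_{r_j}$,
\[
\esssup_t\int_{\cB_1}|\bfv_j|^2+\int_{\cQ_1}|\nabla\bfv_j|^2\leq2L_jE_j\leq L_j^2,
\qquad\|\pi_j\|_{L^1(\cQ_1)}\leq L_j^2\sP_{r_j}.
\]
The first assumption of Lemma \ref{lem:small} thus holds with $M=CL_j\geq M_0$ for
an absolute constant $C$. By \eqref{decay}, the second holds if $j$ is large. Hence
the origin is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\gamma$ be as in \eqref{ab}. We fix $\delta>0$ and a compact set
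$\mathcal K\subset\mathcal O$. For each small dyadic $r$ we cover $\mathcal K$ by
balls $\cB_r(x_i)$ such that the balls $\cB_{2r}(x_i)$ lie in $\mathcal O$ and have
bounded overlap. We call $\cB_r(x_i)$ \emph{bad} if $\sP_{2r}(t_0,x_i)>r^\delta$. In
this case there is an integer $n\geq0$ such that
\begin{align}\label{bad}
\int_{t_0-\tau_n}^{t_0}\int_{\cB_{2r}(x_i)}|\pi|\dx\dt\geq2^{-n}r^{3+\delta},
\qquad\tau_n=4^{-n}(2r)^2 .
\end{align}
Let $m_n$ be the number of indices $i$ satisfying \eqref{bad}. We sum over them and
use H\"older's inequality to get
\[
m_n2^{-n}r^{3+\delta}\lesssim\tau_n^{1-1/a}(m_nr^3)^{1-1/b}\|\pi\|_{L^a_tL^b_x}.
\]
This means $m_n\lesssim2^{-nb(1-2/a)}r^{-b(\gamma+\delta)}$. Since $a>2$, we can sum
over $n$. There are thus at most $Cr^{-b(\gamma+\delta)}$ bad balls of radius $r$.

If $x_0\in\cB_r(x_i)$ and $r/2<\rho\leq r$, then
$\sP_\rho(t_0,x_0)\leq16\sP_{2r}(t_0,x_i)$. By Theorem \ref{thm:crit}, every point of
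$\Sigma(t_0)\cap\mathcal K$ therefore lies in bad balls of arbitrarily small radius.
For $d=b(\gamma+2\delta)$ we conclude that
\[
\mathcal H^d\big(\Sigma(t_0)\cap\mathcal K\big)
\lesssim\lim_{k\to\infty}\sum_{j\geq k}2^{-jd}\,2^{jb(\gamma+\delta)}=0 .
\]
As $\mathcal K$ and $\delta$ are arbitrary, the claim follows.
\end{proof}

\section{Logarithmic truncation \& proof of Theorem \ref{thm:weak}}\label{sec:weak}

Let $\bfu$ be as in Theorem \ref{thm:weak}. We put
\[
\varepsilon=\Big(\frac{c_0}{1+N}\Big)^{1/2},\qquad\Lambda=e^{1/\varepsilon},\qquad
\varphi_\lambda(s)=\min\big\{1,\varepsilon\log_+(s/\lambda)\big\},
\]
where $c_0=c_0(\Omega)\in(0,1)$ will be fixed below. Thus $\varphi_\lambda$ vanishes
on $[0,\lambda]$ and equals one on $[\Lambda\lambda,\infty)$. In this section the
constants in $\lesssim$ depend only on $\Omega$ and not on $c_0$. We write
$\lesssim_\Lambda$ if the constant is at most $C\Lambda^C$ with $C=C(\Omega)$. Note
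that $1+N\lesssim_\Lambda1$.

We consider the truncated energy and dissipation
\[
G_\lambda(t)=\int_\Omega\int_0^{|\bfu(t)|}s\,\varphi_\lambda(s)^2\dd s\dx,\qquad
D_\lambda(t)=\int_\Omega\varphi_\lambda(|\bfu(t)|)^2|\nabla\bfu(t)|^2\dx .
\]
Let us test \eqref{NS} with $\varphi_\lambda(|\bfu|)^2\bfu$. The convective term
vanishes, and the viscous term is at least $D_\lambda$ because $\varphi_\lambda$ is
non-decreasing. Moreover,
$|\Div(\varphi_\lambda(|\bfu|)^2\bfu)|\leq2\varepsilon\varphi_\lambda(|\bfu|)|\nabla\bfu|$.
Young's inequality gives
\begin{align}\label{level}
G_\lambda'+\tfrac12D_\lambda\leq2\varepsilon^2\|\pi\|_2^2 .
\end{align}
For constants $B,Z\geq1$ to be chosen we set
\[
L=BZ^{2/3},\qquad
\sE_\lambda(t)=G_\lambda(t)+\int_{t-L/\lambda^2}^tD_\lambda\dd s .
\]
Here and below all time intervals are intersected with $(0,\infty)$. We will argue by
continuity, starting from the assumption
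\begin{align}\label{boot}
\lambda\sE_\lambda(t)\leq Z\qquad\text{for all }\lambda>0\text{ and }t\in[0,t_0],
\end{align}
where $t_0<T$. Since $G_\lambda\geq(\Lambda\lambda)^2|\{|\bfu|>2\Lambda\lambda\}|$,
it implies
\begin{align}\label{weakL3}
\|\bfu(t)\|_{3,\infty}^3\leq8\Lambda Z,\qquad t\in[0,t_0].
\end{align}
The point of the next lemma is that the constant in front of the term which is linear
in $Z$ does not depend on $\Lambda$ or $B$.

\begin{lemma}\label{lem:source}
There are $\kappa\in(0,1)$ and $C$, both depending only on $\Omega$, with the
following property. Assume \eqref{boot}, let $\lambda>0$, and put $\tau=L/\lambda^2$
and $I=(t_0-2\tau,t_0)$. Then
\[
\lambda\int_I\|\pi\|_2^2\dt\leq CN\big(Z+L^{1/2}U\big)+C\Lambda^CBZ^\kappa .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the exponent from Lemma \ref{lem:steady} and
$\alpha=\alpha_\ell\in(0,\frac12)$. We divide the past into the intervals
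\[
I_0=(t_0-4\tau,t_0),\qquad I_j=(t_0-4^{j+1}\tau,t_0-4^j\tau)\quad(j\geq1),
\]
and set $\lambda_j=2^{-j}\lambda$. Each $I_j$ is covered by four intervals of length
$L/\lambda_j^2$. Hence \eqref{boot} gives
\begin{align}\label{diss}
\int_{I_j}D_\nu\dt\leq\frac{4Z}\nu\qquad\text{for }0<\nu\leq\lambda_j .
\end{align}

\emph{Step 1: Splitting of the stress.}
For $t\in I_j$ we put $\mu=\Lambda\lambda_j$ and
\[
\bfw=\Big(1-\frac\mu{|\bfu|}\Big)_+\bfu,\qquad\bfF^\sharp=\bfw\otimes\bfw,\qquad
\bfF^\flat=\bfu\otimes\bfu-\bfF^\sharp .
\]
We have $\|\nabla\bfw\|_2^2\leq D_{\lambda_j}$. By \eqref{besov}, \eqref{Nw} and
\eqref{diss},
\begin{align}\label{high}
\int_{I_j}\Big([\bfF^\sharp]_{1/2}+\|\cN\bfF^\sharp\|_3\Big)\dt\lesssim\frac Z{\lambda_j}.
\end{align}
Furthermore, $|\bfF^\flat|\lesssim\min\{|\bfu|,\mu\}|\bfu|$ and
$|\nabla\bfF^\flat|\lesssim\min\{|\bfu|,\mu\}|\nabla\bfu|$. Using \eqref{weakL3} and
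\eqref{diss} we get
\begin{align*}
\|\bfF^\flat\|_2^2&\lesssim\mu\|\bfu\|_{3,\infty}^3\lesssim_\Lambda\lambda_jZ,\\
\int_{I_j}\|\nabla\bfF^\flat\|_2^2\dt
&\lesssim\sum_{i\geq1}(2^{-i}\mu)^2\int_{I_j}D_{2^{-i}\lambda_j}\dt
\lesssim_\Lambda\lambda_jZ .
\end{align*}
Let $Y=Z^{1/2}L^{(1+\alpha)/2}\lambda^{-1/2-\alpha}$. From \eqref{besov}, \eqref{N}
and H\"older's inequality in time we infer
\begin{align}\label{low}
\int_{I_j}\Big([\bfF^\flat]_{1-\alpha}+\|\cN\bfF^\flat\|_\ell\Big)\dt
\lesssim_\Lambda(\lambda_jZ)^{1/2}(4^j\tau)^{(1+\alpha)/2}=2^{j(1/2+\alpha)}Y .
\end{align}

\emph{Step 2: Splitting of the pressure.}
By \eqref{Pi}, the operator $\Pi$ extends to a bounded map from the real
interpolation space $(V,D(A))_{1/2,1}$ to $L^3(\Omega)$. Duhamel's integral for
$\bfu(t)$ converges in this space for almost every $t$, since
$\bfu\otimes\bfu\in L^2(0,t_0;W^{1,2}_0(\Omega))$. Therefore
\[
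\pi(t)=\Pi e^{-tA}\bfu(0)-\cN(\bfu\otimes\bfu)(t)
-\int_0^tS(t-s)(\bfu\otimes\bfu)(s)\dd s .
\]
For $t\in I$ we define
\[
\pi^\sharp(t)=\Pi e^{-tA}\bfu(0)-\cN\bfF^\sharp(t)
-\int_{I_0\cap(0,t)}S(t-s)\bfF^\sharp(s)\dd s,\qquad\pi^\flat=\pi-\pi^\sharp .
\]
By \eqref{Pi} we have $\|\Pi e^{-tA}\bfu(0)\|_3\lesssim t^{-1/2}U$. Lemma
\ref{lem:kernel} with $q=3$ and \eqref{high} thus give
\begin{align}\label{psharp}
\int_I\|\pi^\sharp\|_3\dt\lesssim\frac{L^{1/2}U+Z}\lambda .
\end{align}
In the same way, by \eqref{low}, the terms of $\pi^\flat$ which come from $I_0$ are
$\lesssim_\Lambda Y$ in $L^1(I;L^\ell(\Omega))$. For $t\in I$ and $s\in I_j$ with
$j\geq1$ we have $t-s\geq4^j\tau/2$. We use the pointwise estimate of Lemma
\ref{lem:kernel}, with $\beta=1-\alpha$ for $\bfF^\flat$ and $\beta=\frac12$ for
$\bfF^\sharp$. The contribution of $I_j$ is then bounded by a constant times
\begin{align*}
&\tau\,(4^j\tau)^{-1}\int_{I_j}[\bfF^\flat]_{1-\alpha}\dd s
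+\tau\,(4^j\tau)^{\alpha/2-5/4}\int_{I_j}[\bfF^\sharp]_{1/2}\dd s\\
&\qquad\lesssim_\Lambda2^{j(\alpha-3/2)}\big(1+Z^{1/2}L^{-3/4}\big)Y .
\end{align*}
Since $Z^{1/2}\leq L^{3/4}$, summation over $j$ yields
\begin{align}\label{pflat}
\int_I\|\pi^\flat\|_\ell\dt\lesssim_\Lambda Y .
\end{align}

\emph{Step 3: Interpolation.}
We have $|\pi|\leq g^\sharp+g^\flat$, where $g^\sharp=\min\{|\pi|,2|\pi^\sharp|\}$ and
$g^\flat=\min\{|\pi|,2|\pi^\flat|\}$. Both functions are bounded by $N$ in
$L^{3/2,\infty}$. By \eqref{weakint},
\[
\|g^\sharp\|_2^2\lesssim N\|\pi^\sharp\|_3,\qquad
\|g^\flat\|_2^2\lesssim N^{2-2\vartheta}\|\pi^\flat\|_\ell^{2\vartheta},\qquad
\vartheta=\frac1{3-2\alpha}<\frac12 .
\]
The first bound and \eqref{psharp} give the first term in the claim. The second
bound, \eqref{pflat} and H\"older's inequality give
\[
\int_I\|g^\flat\|_2^2\dt\lesssim_\Lambda\tau^{1-2\vartheta}Y^{2\vartheta}
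=\frac{L^{1-\vartheta(1-\alpha)}Z^\vartheta}\lambda\leq\frac{BZ^\kappa}\lambda,
\qquad\kappa=\frac23+\frac{1+2\alpha}{3(3-2\alpha)} .
\]
We have $\kappa<1$ because $\alpha<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Assume \eqref{boot}, and let $\lambda>0$ and $\tau=L/\lambda^2$. We first find a good
initial time $s$ for \eqref{level}. If $t_0\leq2\tau$ we take $s=0$ and use
$\lambda G_\lambda(0)\leq\|\bfu(0)\|_3^3\lesssim U^3$. Otherwise we observe that, by
Sobolev's inequality and \eqref{weakL3},
\[
G_\lambda\leq2\int_\Omega(|\bfu|-\lambda/2)_+^2\dx
\lesssim|\{|\bfu|>\lambda/2\}|^{2/3}D_{\lambda/(2\Lambda)}
\lesssim_\Lambda\frac{Z^{2/3}}{\lambda^2}D_{\lambda/(2\Lambda)} .
\]
By \eqref{diss} there is then $s\in(t_0-2\tau,t_0-\tau)$ with
$\lambda G_\lambda(s)\lesssim_\Lambda Z^{5/3}/L=Z/B$.

We integrate \eqref{level} over $(s,t_0)$ and apply Lemma \ref{lem:source}. Since
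$\varepsilon^2N\leq c_0$, we obtain
\[
\lambda\sE_\lambda(t_0)\leq C_1c_0Z
+C_2\Big(\frac ZB+U^3+B^{1/2}Z^{1/3}U+BZ^\kappa\Big),
\]
where $C_1=C_1(\Omega)\geq1$ and $1\leq C_2\lesssim_\Lambda1$. We choose first
$c_0=1/(8C_1)$, then $B=8C_2$, and finally $Z=C_3(1+U^3)$ with
$C_3\lesssim_\Lambda1$ so large that the right-hand side is at most $Z/2$. We may
also assume that $\lambda\sE_\lambda(0)\leq Z/2$ for all $\lambda$. These choices do
not depend on $t_0$.

The function $t\mapsto\sup_\lambda\lambda\sE_\lambda(t)$ is continuous on $[0,T)$.
Indeed, $\sE_\lambda(t)$ is continuous in $(\lambda,t)$, and it is bounded by the
energy equality. On compact subsets of $[0,T)$ we also have
$\sE_\lambda(t)=O(\lambda^{-2})$ as $\lambda\to\infty$. This follows from
\[
G_\lambda\leq\lambda^{-4}\|\bfu\|_6^6,\qquad
D_\lambda\leq\lambda^{-2}\|\bfu\|_6^2\|\nabla\bfu\|_3^2
\]
and \eqref{Pi}. Thus $\lambda\sE_\lambda(t)\to0$ as $\lambda\to0$ and as
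$\lambda\to\infty$, locally uniformly in $t$.

We have shown that the supremum is at most $Z/2$ initially and for as long as it has
not exceeded $Z$. Hence \eqref{boot} holds for all $t_0<T$. Since
$\Lambda\leq e^{C(1+\sqrt N)}$, part (a) follows from \eqref{weakL3}.

For part (b) we note that, by \eqref{weakint} and Sobolev's inequality,
\[
\|\bfu\|_4^4\lesssim\Lambda\lambda\|\bfu\|_{3,\infty}^3+\|\bfu\|_{3,\infty}^2D_\lambda .
\]
We use this together with \eqref{boot} and Lemma \ref{lem:source} for
$\lambda=\sqrt L/r$, and let $t_0\uparrow T$. This gives
\begin{align}\label{total}
\frac1r\int_{T-r^2}^T\int_\Omega\big(|\bfu|^4+|\pi|^2\big)\dx\dt\leq C(\Omega,N,U)
\qquad\text{for all }r>0 .
\end{align}
In particular, $(\bfu,\pi)$ is a suitable weak solution in $\cI\times\mathcal O$ for
every bounded open set $\mathcal O\subset\Omega$. By \eqref{eps} and H\"older's
inequality there is $\varepsilon_1>0$ such that each $x_0\in\Sigma(T)$ satisfies
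\begin{align}\label{conc}
\liminf_{r\to0}\frac1r\int_{T-r^2}^T\int_{\Omega\cap\cB_r(x_0)}
\big(|\bfu|^4+|\pi|^2\big)\dx\dt\geq\varepsilon_1 .
\end{align}
Balls of small radius around finitely many distinct points are disjoint. By
\eqref{total}, at most $C(\Omega,N,U)/\varepsilon_1$ points satisfy \eqref{conc}.

Finally, let $\partial\Omega\in C^2$. Maximal regularity for the Stokes system
\cite{GS} shows that $\partial_t\bfu$, $\nabla^2\bfu$ and $\nabla\pi$ belong to
$L^{3/2}(T/2,T;L^{9/8}(\Omega))$. Thus $(\bfu,\pi)$ is a boundary suitable weak
solution in the sense of \cite{SSS}. It is proved there that $(T,x_0)$ with
$x_0\in\partial\Omega$ is regular provided
\[
\liminf_{r\to0}\,r^{-2}\int_{T-r^2}^T\int_{\Omega\cap\cB_r(x_0)}
\big(|\bfu|^3+|\pi|^{3/2}\big)\dx\dt
\]
lies below a fixed positive constant. After decreasing $\varepsilon_1$, we obtain
\eqref{conc} at singular boundary points as well. The same count applies.
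\end{proof}

\section{Concluding remarks \& outlook}

\subsection{The size of the singular set}
The exponent in Theorem \ref{thm:dim} is the one suggested by scaling. Suppose that
$\Sigma(T)$ is an Ahlfors regular set of dimension $d$ and that $|\pi|$ behaves like
$(T-t+\operatorname{dist}(x,\Sigma(T))^2)^{-1}$. If $d>3-2b$, then $\|\pi(t)\|_b^b$
is comparable to $(T-t)^{(3-2b-d)/2}$. The threshold for $\pi\in L^a_tL^b_x$ is thus
$d=\gamma b$. This is only a heuristic, and we do not claim that solutions with this
behaviour exist. Nor do we know whether
$\mathcal H^{\gamma b}(\Sigma(t_0))$ is finite when $\gamma>0$.

\subsection{Type I singularities}
Theorem \ref{thm:weak} does not exclude singularities. In $\R^3$ the converse of
\eqref{impl} follows from the Calder\'on--Zygmund inequality, so the two bounds in
\eqref{impl} are equivalent for strong solutions. Deciding regularity under the weak
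$L^{3/2}$-bound for the pressure is therefore the same problem as deciding it under
the weak $L^3$-bound for the velocity.

\subsection{Supercritical conditions at the boundary}
Theorems \ref{thm:crit} and \ref{thm:dim} are interior results. For a ball centred on
a no-slip wall, the identity behind Lemma \ref{lem:mono} contains an integral of the
wall shear stress, which has no sign. The argument of Section \ref{sec:weak} avoids
this term, but it uses the critical integrability of the pressure to reach
$L^2_tL^2_x$. Whether the bound $\gamma b$ holds for the singular points on the
boundary remains open.

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{Ba} T. Barker: Higher integrability and the number of singular points for
the Navier--Stokes equations with a scale-invariant bound. Proc. Amer. Math. Soc.
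Ser. B 11 (2024).

\bibitem{BW} T. Barker, W. Wang: Estimates of the singular set for the Navier--Stokes
equations with supercritical assumptions on the pressure. J. Differential Equations
365 (2023); arXiv:2111.15444.

\bibitem{BdV} H. Beir\~ao da Veiga: Concerning the regularity of the solutions to the
Navier--Stokes equations via the truncation method, Part I. Differential Integral
Equations 10 (1997).

\bibitem{BG} L. C. Berselli, G. P. Galdi: Regularity criteria involving the pressure
for the weak solutions to the Navier--Stokes equations. Proc. Amer. Math. Soc. 130
(2002).

\bibitem{BoGa} L. Boccardo, T. Gallou\"et: Non-linear elliptic and parabolic
equations involving measure data. J. Funct. Anal. 87 (1989).

\bibitem{BS} R. M. Brown, Z. Shen: Estimates for the Stokes operator in Lipschitz
domains. Indiana Univ. Math. J. 44 (1995).

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg: Partial regularity of suitable
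weak solutions of the Navier--Stokes equations. Comm. Pure Appl. Math. 35 (1982).

\bibitem{CWY} H. J. Choe, J. Wolf, M. Yang: On regularity and singularity for
$L^\infty(0,T;L^3_w(\R^3))$ solutions to the Navier--Stokes equations. Math. Ann. 377
(2020).

\bibitem{Da} B. E. J. Dahlberg: Weighted norm inequalities for the Lusin area
integral and the nontangential maximal functions for functions harmonic in a
Lipschitz domain. Studia Math. 67 (1980).

\bibitem{DG} G. Da Prato, P. Grisvard: Sommes d'op\'erateurs lin\'eaires et
\'equations diff\'erentielles op\'erationnelles. J. Math. Pures Appl. 54 (1975).

\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v Sver\'ak: $L_{3,\infty}$-solutions of
the Navier--Stokes equations and backward uniqueness. Russian Math. Surveys 58 (2003).

\bibitem{FKV} E. B. Fabes, C. E. Kenig, G. C. Verchota: The Dirichlet problem for the
Stokes system on Lipschitz domains. Duke Math. J. 57 (1988).

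\bibitem{GS} Y. Giga, H. Sohr: Abstract $L^p$ estimates for the Cauchy problem with
applications to the Navier--Stokes equations in exterior domains. J. Funct. Anal. 102
(1991).

\bibitem{HWZ} C. He, Y. Wang, D. Zhou: New $\varepsilon$-regularity criteria of
suitable weak solutions of the 3D Navier--Stokes equations at one scale. J. Nonlinear
Sci. 29 (2019).

\bibitem{JK} D. Jerison, C. E. Kenig: The Neumann problem on Lipschitz domains. Bull.
Amer. Math. Soc. 4 (1981).

\bibitem{KL} K. Kang, J. Lee: On regularity criteria in conjunction with the pressure
of Navier--Stokes equations. Int. Math. Res. Not. (2006).

\bibitem{Ka} S. Kaniel: A sufficient condition for smoothness of solutions of
Navier--Stokes equations. Israel J. Math. 6 (1968).

\bibitem{LR} P. G. Lemari\'e-Rieusset: \emph{Recent Developments in the
Navier--Stokes Problem}. Chapman \& Hall/CRC, 2002.

\bibitem{Le} J. Leray: Sur le mouvement d'un liquide visqueux emplissant l'espace.
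Acta Math. 63 (1934).

\bibitem{MW} M. Mitrea, M. Wright: Boundary value problems for the Stokes system in
arbitrary Lipschitz domains. Ast\'erisque 344 (2012).

\bibitem{Ry} V. S. Rychkov: On restrictions and extensions of the Besov and
Triebel--Lizorkin spaces with respect to Lipschitz domains. J. London Math. Soc. 60
(1999).

\bibitem{SSS} G. A. Seregin, T. N. Shilkin, V. A. Solonnikov: Boundary partial
regularity for the Navier--Stokes equations. Zap. Nauchn. Sem. POMI 310 (2004).

\bibitem{SS} G. Seregin, V. \v Sver\'ak: Navier--Stokes equations with lower bounds
on the pressure. Arch. Ration. Mech. Anal. 163 (2002).

\bibitem{Va} A. Vasseur: A new proof of partial regularity of solutions to
Navier--Stokes equations. NoDEA Nonlinear Differential Equations Appl. 14 (2007).

\bibitem{Ve} G. Verchota: Layer potentials and regularity for the Dirichlet problem
for Laplace's equation in Lipschitz domains. J. Funct. Anal. 59 (1984).

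\end{thebibliography}

\end{document}
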